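\documentclass[a4paper,reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\sP}{\mathsf P}
\newcommand{\sL}{\mathsf L}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\dev}[1]{[\![#1]\!]}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Nonlinear Euler equations without ergodicity for a quantum anharmonic crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}
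\maketitle

\begin{abstract}
We derive nonlinear Euler equations at positive temperature from the Schr\"odinger dynamics of an anharmonic crystal with random masses, in any dimension. The particles interact through a pair potential of Kac type. The temperature, Planck's constant and the (small) anharmonicity are fixed, and we use neither noise nor an ergodic hypothesis. The crystal starts from a locally Gibbs state but does not stay in local equilibrium: the occupation probabilities of the vibrational levels are frozen. The resulting equation of state differs from the thermodynamic one.
\end{abstract}

\section{Introduction and results}

Euler equations are expected to govern the conserved fields of a Hamiltonian system when space and time are rescaled by the same large factor $n$. The standard argument assumes that the system stays in local equilibrium. For non-integrable systems at positive density and temperature, it has been made rigorous by adding noise \cite{OVY,BO} or, in quantum mechanics, under unproved hypotheses on the dynamics \cite{NY}; see \cite{PS} for a recent review. Unconditional derivations exist for hard rods \cite{BDS}, for a classical gas of vanishing density \cite{DHM}, and in mean-field limits from monokinetic or condensed states, which carry no thermal pressure \cite{HI,Ro,CSWZ}.

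Another route was opened in \cite{BHO,Ha,HH} for the disordered harmonic chain. There, Anderson localization freezes the thermal modes, and elongation and momentum obey a linear wave equation. Hannani and Huveneers \cite{HH} ask whether such a separation of mechanical and thermal modes can replace ergodicity when the interactions are anharmonic. They also leave open the case of higher dimensions. We answer both questions for quantum crystals with interactions of Kac type.

\paragraph{Model.}
The particles sit on a periodic $d$-dimensional lattice of side $n\ell$, and
\begin{equation}\label{H}
H=\sum_i\frac{p_i^2}{2m_i}+\frac12\sum_{i,j}J_{ij}V(q_j-q_i),\qquad V(q)=\frac{q^2}{2}+\lambda U(q).
\end{equation}
The masses are independent, the couplings have range $\ell\to\infty$, and $\sum_jJ_{ij}=1$. A particle oscillates with a period of order one, and sound crosses the system in a time of order $n$.

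With finitely many possible masses, we need only $n\ll\ell$: the range must be large compared to the square root of the side. If each site carries $M$ particles, then $\ell$ and $M$ may both diverge arbitrarily slowly with $n$. For comparison, the usual Gronwall estimates of mean-field theory reach only times logarithmic in the number of neighbors.

\paragraph{Initial states.}
We fix smooth profiles of displacement, velocity and temperature. The initial state is the corresponding locally Gibbs state, or any state with vanishing relative entropy per particle with respect to it.

\paragraph{Outline of the results.}
Theorem \ref{main} states that strain, momentum and energy converge to the solution $(\fr,\bar mv,\fe)$ of
\begin{equation}\label{Euler}
\partial_t\fr=\nabla v,\qquad \bar m\,\partial_tv=\dv\tau,\qquad \partial_t\fe=\dv(\tau v),
\end{equation}
as long as this solution is smooth. Here $\bar m$ is the mean mass, $\tau=\nabla_r\cU(\fr,y)$ and $\fe=\frac12\bar mv^2+\cU(\fr,y)$. To compute the internal energy $\cU$, one views each particle as an anharmonic oscillator in the field of its neighbors. Its levels move with the strain, and each level keeps its initial Gibbs weight.

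Theorem \ref{nonth} shows that this differs from the thermodynamic prescription, in which the state remains Gibbs and only its entropy is kept. Thus Euler equations hold although local equilibrium fails. In linear response, the distinction is known in solid state physics as the one between zero sound and first sound \cite{Co}.

The long range is essential to our proof, and the nearest-neighbor problem is not solved here. We also assume that the displacements are scalar and that $\lambda$ is small, though independent of $n$, $\ell$ and $M$. We do not treat the classical dynamics.

\paragraph{Remarks on the proofs.}
The role of localization is taken by an approximate symmetry. Permutations of nearby particles with nearly equal masses almost commute with $H$, as Mori \cite{Mo} observed for long-range spin chains. These permutations measure the spectrum of the local one-particle state, through the Young diagram of a cluster of particles \cite{KW,OW}. This spectrum is therefore frozen, however complicated the dynamics may be.

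Given the Young diagram, the energy is lowest when the largest weights occupy the lowest levels. From this we obtain our key estimate, Proposition \ref{key}: the excess energy controls the variance of local averages of one-body observables. It is a many-body version of the energy--Casimir method used for Vlasov equations, for instance in \cite{LMR}. We then run a relative energy argument \cite{Da}. One linear error term remains, and we show that it is a time derivative by means of Kato's adiabatic generator \cite{Ka}, written as in \cite{HW}.

\paragraph{Plan of the paper.}
Section \ref{s2} contains the precise statements. Section \ref{s3} shows that thermal fluctuations are frozen, and Section \ref{s4} derives \eqref{Euler}. Section \ref{s5} deals with the initial state and proves Theorem \ref{nonth}.

\section{Model and results}\label{s2}

\subsection{The crystal}
Let $d\ge1$, and let $\ell=\ell(n)\to\infty$ and $M=M(n)\ge1$ be integers. Each site of $(\mathbb Z/n\ell\mathbb Z)^d$ carries $M$ particles, so there are $N=M(n\ell)^d$ in total. The Hilbert space is $L^2(\bR^N)$, and $p_i=-\ii\,\partial/\partial q_i$. If particle $i$ sits at the site $x_i$, we set
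\[
y_i=\frac{x_i}{n\ell}\in\bT^d,\qquad z_{ij}=\frac{x_j-x_i}{\ell},\qquad J_{ij}=\frac{J(z_{ij})}{\sum_{j'}J(z_{ij'})},\qquad \avg=\frac1N\sum_i,
\]
using the shortest representative of $x_j-x_i$. The function $J\ge0$ on $\bR^d$ is even, Lipschitz, compactly supported and positive definite, with integral one. The anharmonic potential is $U(q)=\int e^{\ii kq}\mu(dk)$, where $\mu$ is a real even measure and $|\mu|$ has all moments finite. This covers all even Schwartz functions and all even smooth periodic functions.

The masses are i.i.d., with a law $\sP$ supported in $[m_-,m_+]\subset(0,\infty)$. We assume one of the following:
\begin{itemize}
\item[(a)] $\sP$ has finite support and $n=o(\ell)$;
\item[(b)] $\sP$ is arbitrary and $n^{1+1/d}=o(\ell)$;
\item[(c)] $\sP$ has finite support and $M\to\infty$.
\end{itemize}
With $\Sigma=\frac12\int J(z)\,z\otimes z\,dz$, the microscopic strain, stress and energy are
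\begin{gather*}
r_i=\tfrac12\Sigma^{-1}\sum_jJ_{ij}z_{ij}(q_j-q_i),\qquad \sigma_i=\tfrac12\sum_jJ_{ij}z_{ij}V'(q_j-q_i),\\
e_i=\frac{p_i^2}{2m_i}+\tfrac12\sum_jJ_{ij}V(q_j-q_i).
\end{gather*}

\subsection{The equation of state}
For a real, even, bounded continuous function $W$, let
\[
h_m(W)=\frac{p^2}{2m}+\frac{u^2}{2}+W(u)\quad\text{on }L^2(\bR,du).
\]
We denote its eigenvalues by $E_0<E_1<\dots$ and its eigenprojections by $P_a$. Given $r\in\bR^d$ and a family $\rho=(\rho_m)$ of density matrices commuting with parity, define
\[
\chi(k)=\int\Tr(\rho_me^{\ii ku})\,\sP(dm),\qquad \jmath(k,r)=\int J(z)e^{\ii k\,r\cdot z}dz .
\]
Both are real and even in $k$. The mean field and the energy per particle are
\begin{align*}
W[r,\rho](u)&=\lambda\int \jmath(k,r)\chi(k)e^{\ii ku}\mu(dk),\\
\mathsf E(r,\rho)&=\tfrac12r\cdot\Sigma r+\int\Tr\big(\rho_mh_m(0)\big)\sP(dm)+\frac\lambda2\int\jmath\,\chi^2\,d\mu .
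\end{align*}

Fix smooth functions $\varphi_0,v_0,\beta$ on $\bT^d$, with $0<\beta_-\le\beta\le\beta_+$, and put $\fr_0=\nabla\varphi_0$. The equilibrium state at $y$ is defined by
\begin{equation}\label{sc0}
\rho^0_m=\frac{e^{-\beta(y)h_m(W)}}{\Tr e^{-\beta(y)h_m(W)}},\qquad W=W[\fr_0(y),\rho^0].
\end{equation}
Let $w_0(m,y)>w_1(m,y)>\dots$ be its eigenvalues. The frozen state $\rho(r,y)$ at strain $r$ is defined by
\begin{equation}\label{sc}
\rho_m=\sum_aw_a(m,y)\,P_a\big(h_m(W)\big),\qquad W=W[r,\rho],
\end{equation}
and the internal energy is $\cU(r,y)=\mathsf E(r,\rho(r,y))$.

\begin{lemma}\label{eos}
For small $|\lambda|$, the equations \eqref{sc0} and \eqref{sc} have unique solutions. They are smooth in $(r,y)$ and continuous in $m$, and $\sum_a(a+1)w_a$ is uniformly bounded. Moreover,
\begin{equation}\label{tau}
\nabla_r\cU=\Sigma r+\frac\lambda2\int(\nabla_r\jmath)\,\chi^2d\mu,\qquad \nabla_r^2\cU=\Sigma+O(\lambda).
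\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=m^{-1/2}$ and $\omega_-=m_+^{-1/2}$. For small $\lambda$, every $W[r,\rho]$ has norm at most $\omega_-/8$. For complex $W$ of norm less than $\omega_-/4$, the Riesz projection associated with the circle of radius $\omega/2$ around $\omega(a+\frac12)$ is analytic in $W$, of rank one and uniformly bounded. By Cauchy's estimates, all derivatives in $W$ of $P_a$ (in trace norm) and of $E_a$ are bounded uniformly in $a$ and $m$. Both equations are thus fixed point problems for smooth contractions in the variable $W$. This gives all the claims except the formula for $\nabla_r\cU$. For the latter, write
\[
\cU=\tfrac12r\cdot\Sigma r+\int\sum_aw_aE_a\,d\sP-\frac\lambda2\int\jmath\,\chi^2d\mu
\]
and use $\nabla_rE_a=\Tr(P_a\nabla_rW)$. The terms containing $\nabla_r\chi$ cancel.
\end{proof}

In particular, the spectral gaps and the ground state energy of all the operators $h_m(W)$ below are bounded away from zero. Since $\cU$ is uniformly convex in $r$, the system \eqref{Euler} is symmetrizable hyperbolic and has a smooth solution for some time. Its third equation follows from the first two.

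\subsection{Results}
Let $\varphi$ be a smooth function on $\bT^d\times[0,T]$ such that $\fr=\nabla\varphi$ and $v=\partial_t\varphi$ solve \eqref{Euler}, with initial data $\varphi_0,v_0$. Evaluating the macroscopic fields at $(y_i,t)$, we put
\[
\Gamma_i(t)=e_i-vp_i+\tfrac12m_iv^2-\tau\cdot(r_i-\fr),\qquad \xi_i(t)=\frac{q_i}{n}-\varphi .
\]
The locally Gibbs state is
\begin{equation}\label{Gibbs}
\varrho^G_n=\frac1{Z_n}\exp\Big(-\sum_i\big(\beta(y_i)\Gamma_i(0)+\xi_i(0)^2\big)\Big).
\end{equation}
The term $\xi_i(0)^2$ is a pinning of strength $n^{-2}$, which makes the state normalizable. It is absent from the dynamics. We write $S(\cdot)$ and $S(\cdot\,|\,\cdot)$ for the von Neumann and relative entropies. Given an initial state $\varrho_n$, we write $\ev{\cdot}$ for the expectation in $e^{-\ii ntH}\varrho_ne^{\ii ntH}$.

\begin{theorem}\label{main}
There is $\lambda_0>0$, depending only on $d,J,U,m_\pm,\beta_\pm$, with the following property. Let $|\lambda|\le\lambda_0$, assume {\rm(a)}, {\rm(b)} or {\rm(c)}, and let $S(\varrho_n|\varrho_n^G)=o(N)$. Then, almost surely with respect to the masses, for every $f\in C^0(\bT^d)$ and uniformly in $t\in[0,T]$,
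\begin{gather}
\avg\big\langle|r_i-\fr(y_i,t)|^2\big\rangle\to0,\label{limr}\\
\Big\langle\Big(\avg f(y_i)p_i-\int f\,\bar mv(y,t)\,dy\Big)^2\Big\rangle\to0,\label{limp}\\
\avg f(y_i)\ev{e_i}\to\int f\,\fe(y,t)\,dy.\label{lime}
\end{gather}
\end{theorem}

The hypothesis of local equilibrium would instead predict \eqref{Euler} with the isentropic energy
\[
\cU_{\rm th}(r,y)=\inf\Big\{\mathsf E(r,\rho):\ \int S(\rho_m)\,d\sP=\int S(\rho_m^0(y))\,d\sP\Big\}\le\cU(r,y).
\]

\begin{theorem}\label{nonth}
Let $U=\cos$, and let $r,y$ satisfy $\jmath(1,r)\ne\jmath(1,\fr_0(y))$. For all small $\lambda\ne0$,
\[
\cU(\fr_0(y),y)=\cU_{\rm th}(\fr_0(y),y),\qquad \cU(r,y)>\cU_{\rm th}(r,y).
\]
Hence the two stress laws are different.
\end{theorem}

\section{Freezing of the thermal fluctuations}\label{s3}

All terms $o(1)$ are uniform in $t\in[0,T]$. Constants $C$ may depend on the macroscopic solution. Constants $C_0$ depend only on $d,J,U,m_\pm,\beta_\pm$. Commutators with $H$ are understood as quadratic forms.

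\subsection{Boxes and moving frames}
We cut the lattice into boxes with sides in $[\ell',2\ell')$, and the support of $\sP$ into $\kappa$ bins of diameter at most $\delta$. In the cases (a) and (c) the bins are the atoms of $\sP$, and we take $\ell'=\lceil(\ell/n)^{1/2}\rceil$ and $\ell'=1$ respectively. In the case (b), we put $\vartheta=n^{1+1/d}/\ell$ and take $\ell'=\lceil n^{1/d}\vartheta^{-1/2}\rceil$, $\kappa=\lceil n\vartheta^{-1/4}\rceil$ and $\delta=O(1/\kappa)$. Let $B=M\ell'^d$ and $\theta=\delta+(\text{largest diameter of a box})/\ell$. In all cases,
\begin{equation}\label{scales}
\ell'/\ell\to0,\qquad \kappa/B\to0,\qquad n\theta\to0 .
\end{equation}
We identify a box $b$ with its set of particles. From now on, $y_i$ stands for the macroscopic position of one fixed particle in the box of $i$, so that $y_j-y_i=z_{ij}/n+o(1/n)$. This changes the quantities of Section \ref{s2} only by $o(1)$ per particle. Likewise, $m_i^*$ is a fixed point of the bin of $m_i$.

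For a family of operators $X=(X_i)$, let $\|X\|^2=\avg\ev{X_i^*X_i}$, and let $[X]_i$ be the mean of $X_j$ over the box of $i$. For such families, $o(1)$ refers to this norm. Almost surely, for all continuous $g$,
\begin{equation}\label{LLN}
\Big\|[g(m^*,y,t)]-\int g(m,y,t)\,\sP(dm)\Big\|=o(1).
\end{equation}
Indeed, if $g$ depends only on $m$, then $\avg|[g(m)]_i-\int g\,d\sP|$ has mean $O(B^{-1/2})$ and changes by $O(1/N)$ when one mass is changed. McDiarmid's inequality and the Borel--Cantelli lemma apply, and the general case follows by uniform approximation. We use nothing else about the masses.

Let $J$ be supported in the ball of radius $R_0$, and put
\[
K_{ij}=(M\ell^d)^{-1}\,\mathbf 1\{n|y_i-y_j|\le R_0+1\}.
\]
Moving $i$ and $j$ inside their boxes changes $J_{ij}$ by at most $C\theta K_{ij}$. Since $J(0)>0$, there is a fixed $s$ with $K_{ij}\le C(J^s)_{ij}$, and $1-J^s\le s(1-J)$ as matrices. The energy is conserved, and $d\xi_i/dt=p_i/m_i-v$. So if $\ev H\le CN$ and $\|\xi\|\le C$ initially, then
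\begin{equation}\label{apriori}
\|p\|^2+\|\xi\|^2+\avg\sum_jK_{ij}\ev{(q_j-q_i)^2}\le C\qquad\text{on }[0,T].
\end{equation}

Let $\tilde q_i=n\xi_i$. For each box $b$, choose $i_b\in b$, and let $a_{bj}$ be proportional to $J_{i_bj}\mathbf 1\{j\notin b\}$, with sum one. For $i\in b$ define
\[
Q_i=\sum_ja_{bj}\tilde q_j,\qquad u_i=\tilde q_i-Q_i,\qquad \pi_i=p_i-m_i^*v(y_i,t).
\]
As $Q_i$ involves no particle of $b$, the pairs $(u_i,\pi_i)_{i\in b}$ are exactly canonical. We denote their reduced state by $\varrho_b$. We have $|a_{bj}-J_{ij}|\le CK_{ij}$ and $\sum_j|a_{bj}-J_{ij}|=o(1)$. By \eqref{apriori} and Taylor's formula,
\begin{equation}\label{frames}
\begin{gathered}
Q=J\tilde q+o(1),\qquad \|u\|\le C,\\
q_j-q_i=\fr(y_i,t)\cdot z_{ij}+(Q_j-Q_i)+u_j-u_i+o(1)\quad\text{if }K_{ij}\neq0,
\end{gathered}
\end{equation}
where the last $o(1)$ is a number.

A \emph{one-body family} is a family $A_i=A(u_i,\pi_i)$, where the operator $A$ on $L^2(\bR)$ depends on $i$ only through its box and its bin. We use the same letter for both operators. The solution of \eqref{sc} at $(\fr(y_i,t),y_i)$ defines the one-body families $h_i=h_{m_i^*}(W)$ and $\rho_i=\rho_{m_i^*}$. Put
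\begin{gather*}
\dev A=\avg\big(\ev{A_i}-\Tr A_i\rho_i\big),\qquad \cK=\dev h,\\
\cV=\sup_{A}\big\|[A-\Tr A\rho]\big\|^2,\qquad \cD=\avg\sum_jJ_{ij}\ev{(Q_j-Q_i)^2},
\end{gather*}
where the supremum is over self-adjoint one-body families of operator norm at most one. Thus $\cK$ is the excess thermal energy, $\cV$ measures the fluctuations of box averages, and $\cD$ measures the error in the strain. The next proposition is proved in Section \ref{s5}.

\begin{prop}\label{init}
Under the assumptions of Theorem \ref{main}, at $t=0$ we have $\ev H\le CN$, $\|\xi\|\le C$, $\cK\to0$, $\cD\to0$, and
\begin{equation}\label{sdef}
\mathcal S:=\frac1N\sum_bS\Big(\varrho_b\,\Big|\bigotimes_{i\in b}\rho_i\Big)\to0 .
\end{equation}
\end{prop}

\subsection{Young diagrams}
For a partition $\nu=(\nu_0\ge\nu_1\ge\dots)$ of an integer $L$, let $\Pi_\nu$ be the corresponding isotypic projection for the action of the permutations on $L^2(\bR)^{\otimes L}$. If $X$ has an orthonormal eigenbasis with eigenvalues $x_0\le x_1\le\dots$, then
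\begin{equation}\label{passive}
\sum_{i=1}^LX_i\ \ge\ \sum_a\nu_ax_a\qquad\text{on the range of }\Pi_\nu .
\end{equation}
Indeed, consider the span of the product eigenvectors with occupation numbers $(n_a)$. By Young's rule \cite{Sa}, it contains the representation $\nu$ only if $\nu$ dominates the decreasing rearrangement of $(n_a)$. In that case $\sum n_ax_a\ge\sum\nu_ax_a$, by Abel summation.

Fix $L$ and $\eta>0$. We group the particles with the same box and the same bin into \emph{clusters} of size $L$. A fraction at most $L\kappa/B=o(1)$ of the particles is left over. For $i$ in a cluster, let $\Pi^{\rm bad}_i$ be the sum of the projections $\Pi_\nu$ of that cluster over the diagrams with $|\nu/L-w|>\eta$. Here $w=w(m_i^*,y_i)$, and $|\cdot|$ is the $\ell^2$ norm. For a leftover particle, let $\Pi_i^{\rm bad}=1$.

Within a cluster, permuting the pairs $(u_i,\pi_i)$ is the same as permuting the pairs $(q_i,p_i)$. Therefore $\Pi_i^{\rm bad}$ does not depend on $t$.

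\begin{lemma}\label{young}
For fixed $L$ and $\eta$, we have $\avg\ev{\Pi_i^{\rm bad}}\le C_0/(L\eta^2)+o(1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Time zero.} By \eqref{sdef}, superadditivity of the relative entropy and Pinsker's inequality, the state of a cluster is $\rho^{\otimes L}+o(1)$ in trace norm, on average over the clusters. For the state $\rho^{\otimes L}$ we follow \cite{OW}. Applying \eqref{passive} to $X=-\rho$ and to $X=\sum_aaP_a$ gives
\[
\mathbb E\,\nu\cdot w\ge L|w|^2,\qquad \mathbb E\sum_aa\nu_a\le C_0L .
\]
The sum of all transpositions equals $\frac12\sum_a\nu_a(\nu_a-2a-1)$ on the range of $\Pi_\nu$, and its expectation is $\frac12L(L-1)|w|^2$. Hence $\mathbb E|\nu|^2\le L^2|w|^2+C_0L$, and $\mathbb E|\nu/L-w|^2\le C_0/L$. Chebyshev's inequality gives the claim at $t=0$.

\emph{Step 2: Conservation.} Let $R$ be a permutation of a cluster $c$. Then $\pm(H-RHR^{-1})\le C\theta H_c$, where
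\[
H_c=\sum_{i\in c}\Big(p_i^2+\sum_jK_{ij}\big(1+(q_j-q_i)^2\big)\Big)
\]
commutes with $R$. Therefore $|\ev{[H,R]}|=|\ev{(H-RHR^{-1})R}|\le C\theta\ev{H_c}$. The projection $\Pi_i^{\rm bad}$ is a linear combination of permutations, with coefficients bounded in terms of $L$. By \eqref{apriori}, the variation of $\avg\ev{\Pi_i^{\rm bad}}$ on $[0,T]$ is at most $C_Ln\theta=o(1)$.
\end{proof}

\subsection{The excess energy controls the fluctuations}

\begin{prop}\label{key}
Let $A$ and $D$ be symmetric one-body families. Assume that $\|A_i\psi\|\le\|h_i^{1/2}\psi\|$ for all $\psi$, and that $D_i$ commutes with $h_i$ and has operator norm at most one. Let $|f|\le1$ on $\bT^d$. Then, uniformly in $A$, $D$ and $f$,
\[
\big\|[A-\Tr A\rho]\big\|^2+\big|\dev D\big|+\big|\dev{fh}\big|\le C_0\cK+o(1).
\]
In particular, $\cK\ge-o(1)$ and $\cV\le C_0\cK+o(1)$.
\end{prop}

\begin{proof}
We may assume that $A$ is bounded: compress it to finitely many levels of $h$, and remove the cutoff at the end.

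\emph{Step 1: One particle.} We claim that for all $s\in\bR$, the eigenvalues $E_a(s)$ of $h-sA$ satisfy
\begin{equation}\label{pert}
E_a(s)\ge E_a-s\Tr(P_aA)-C_0(a+1)s^2 .
\end{equation}
On a circle of small fixed radius around $E_a$, the operator $A(h-\zeta)^{-1}$ has norm at most $C_0\sqrt{a+1}$. So $E_a(s)$ is analytic and stays inside this circle for $|s|<2c/\sqrt{a+1}$, for some $c>0$. Cauchy's estimate gives \eqref{pert} for $|s|\le c/\sqrt{a+1}$. For larger $|s|$, use $sA\le\epsilon h+s^2/(4\epsilon)$ with $\epsilon=\min(1,|s|/\sqrt{E_a})$, and note that $|s\Tr(P_aA)|\le|s|\sqrt{E_a}\le C_0(a+1)s^2$.

\emph{Step 2: One cluster.} For a cluster $c$, write $\tilde A_c=|c|^{-1}\sum_{i\in c}(A_i-\Tr A\rho)$, and similarly for $h$ and $D$. We claim that for every $\varepsilon>0$ there is $\eta>0$, independent of $L$, such that
\begin{equation}\label{cluster}
\tilde h_c\ge s\tilde A_c-C_0s^2-\varepsilon-C_0\Pi^{\rm bad}\qquad\text{for all }s\in\bR .
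\end{equation}
All these operators commute with the projections $\Pi_\nu$. On the range of $\Pi^{\rm bad}$, the claim follows from $h-sA\ge-s^2/4$. This also covers the leftover particles, which we treat as clusters of size one.

For a good diagram $\nu$, fix a level $a_*$ and write $a'=\min(a,a_*)$. Since $|E_{a'}(s)|\le C_{a_*}(1+s^2)$, the bound \eqref{passive} gives
\[
\frac1L\sum_{i\in c}(h_i-sA_i)\ge\sum_a\frac{\nu_a}{L}E_{a'}(s)\ge\sum_aw_aE_{a'}(s)-C_{a_*}\eta\,(1+s^2).
\]
By \eqref{pert} and the exponential decay of $w_a$, the last sum is at least
\[
\Tr h\rho-s\Tr A\rho-C_0s^2-\varepsilon_{a_*}(1+|s|),
\]
with $\varepsilon_{a_*}\to0$ as $a_*\to\infty$. Choosing $a_*$ large and then $\eta$ small proves \eqref{cluster}.

For a small constant $c_0>0$, the eigenvalues of $h\pm c_0D$ are ordered like those of $h$. The same argument then gives
\begin{equation}\label{clusterD}
\tilde h_c\ge\pm c_0\tilde D_c-\varepsilon-C_0\Pi^{\rm bad}.
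\end{equation}

\emph{Step 3: Summing up.} Let $X=[A-\Tr A\rho]$. For a cluster $c$ in the box $b$, the operator $X^c=X-\frac{|c|}{|b|}\tilde A_c$ acts on the other particles of $b$. By the spectral theorem, we may take $s=X^c/(2C_0)$ in \eqref{cluster}. We sum over the clusters with weights $|c|/N$. By \eqref{apriori}, replacing $X^c$ by $X$ costs $O(L/B)$, and we obtain
\[
\cK+\varepsilon+C_0\avg\ev{\Pi_i^{\rm bad}}\ge\frac{1}{4C_0}\|X\|^2-O(L/B).
\]
We apply Lemma \ref{young}, and let $n\to\infty$, then $L\to\infty$, then $\varepsilon\to0$. This bounds $\|X\|^2$. Summing \eqref{clusterD} bounds $\dev D$. The bound on $\dev{fh}$ follows from $\tilde h_c+\varepsilon+C_0\Pi^{\rm bad}\ge0$, which is \eqref{cluster} with $s=0$.
\end{proof}

\section{Evolution of the conserved fields}\label{s4}

\subsection{Expansion of the energy and of the stress}\label{s41}
This subsection uses only \eqref{LLN} and \eqref{apriori}. For a smooth vector field $Z$ on $\bT^d$, let
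\[
\sL(Z)=-\avg\,(\dv Z)(y_i)\ev{\xi_i}.
\]
This is the pairing of $Z$ with the error in the strain. For a smooth function $c(z,y)$, which may also depend on $t$, write $\hat c(y)=\int J(z)c(z,y)dz$. For $X=\tilde q$ or $X=Q$, we have
\begin{equation}\label{sbp}
\avg\sum_jJ_{ij}c(z_{ij},y_i)\ev{X_j-X_i}=\sL(\widehat{zc})+o(1).
\end{equation}
Indeed, by the symmetry of the lattice, the coefficient of $\ev{X_i}$ on the left is
\[
\sum_jJ_{ij}\big(c(-z_{ij},y_j)-c(-z_{ij},y_i)\big)=-\frac1n\big(\dv\widehat{zc}\,(y_i)+o(1)\big),
\]
and $X/n=\xi+o(1)$.

\begin{lemma}\label{expand}
Let $\alpha,\gamma$ be bounded one-body families, given by functions of $(m_i^*,y_i,t)$. Assume that $\Tr\alpha\rho_m$ and $\Tr\gamma\rho_m$ are continuous in $(m,y,t)$, and that their $\sP$-averages $\bar\alpha,\bar\gamma$ are smooth. Then
\begin{multline*}
\avg\sum_jJ_{ij}c(z_{ij},y_i)\big\langle\alpha_i\,e^{\ii k(Q_j-Q_i)}\gamma_j\big\rangle
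=\int\hat c\,\bar\alpha\bar\gamma\,dy+\dev{\hat c\,(\bar\gamma\alpha+\bar\alpha\gamma)}\\
+\sL\big(\ii k\,\widehat{zc}\,\bar\alpha\bar\gamma\big)+O(\cV+k^2\cD)+o(1).
\end{multline*}
The constant in $O(\cdot)$ is an absolute multiple of the product of the bounds on $c$, $\alpha$ and $\gamma$.
\end{lemma}

\begin{proof}
Up to $o(1)K_{ij}$, the kernel depends only on the boxes of $i$ and $j$, and so does $Q_j-Q_i$. We may thus replace $\alpha$ and $\gamma$ by $[\alpha]=\bar\alpha+\alpha'$ and $[\gamma]=\bar\gamma+\gamma'$. By \eqref{LLN}, the squared norms of $\alpha'$, $\gamma'$ and their adjoints are $O(\cV)+o(1)$. Put $\Delta=k(Q_j-Q_i)$. Then
\begin{align*}
[\alpha]e^{\ii\Delta}[\gamma]={}&\bar\alpha\bar\gamma+\alpha'\bar\gamma+\bar\alpha\gamma'+\ii\bar\alpha\bar\gamma\Delta
+\alpha'\big((e^{\ii\Delta}-1)\bar\gamma+e^{\ii\Delta}\gamma'\big)\\
&+\bar\alpha(e^{\ii\Delta}-1)\gamma'+\bar\alpha\bar\gamma\,(e^{\ii\Delta}-1-\ii\Delta).
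\end{align*}
The last three terms contribute $O(\cV+k^2\cD)+o(1)$, by the Cauchy--Schwarz inequality. In the first four, the smooth coefficients can be evaluated at either $y_i$ or $y_j$, with an error $O(1/n)$. We conclude by \eqref{sbp}.
\end{proof}

In our applications the errors grow at most polynomially in $k$, so we may integrate them against $\mu$ by dominated convergence. Below, $\jmath$, $\chi$ and $W$ are evaluated along the macroscopic solution, and a dot denotes $\partial_t$.

\begin{lemma}\label{enstress}
For every smooth $f$,
\begin{multline}\label{energy}
\avg f\ev{\Gamma_i}=\int f\,\cU\,dy+\dev{fh}+\frac14\avg f\sum_jJ_{ij}\ev{(Q_j-Q_i)^2}\\
+\frac12\avg f\ev{u_i(Ju)_i}+\mathrm{Err},
\end{multline}
with $|\mathrm{Err}|\le C_0|\lambda|\sup|f|\,(\cV+\cD)+o(1)$. If $f>0$, then $\avg f\ev{u_i(Ju)_i}\ge-o(1)$. Moreover,
\begin{equation}\label{stress}
\begin{split}
\cR:={}&\avg\nabla v\cdot\ev{\sigma_i}-\int\nabla v\cdot\tau\,dy-\sL(\dot\tau)\\
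={}&\dev{W_1}-\sL(Z)+O(\cV+\cD)+o(1),
\end{split}
\end{equation}
where $W_1=\lambda\int\dot\jmath\,\chi\,e^{\ii ku}d\mu$ and $Z=\lambda\int(\nabla_r\jmath)\,\chi\dot\chi\,d\mu$.
\end{lemma}

\begin{proof}
The kinetic part of $\Gamma_i$ is $(p_i-m_iv)^2/2m_i$, which we may replace by $\pi_i^2/2m_i^*$. By \eqref{sbp}, the term $-\tau\cdot(r_i-\fr)$ contributes $-\sL(f\tau)+o(1)$. The harmonic potential contributes
\[
\frac12\int f\,\fr\cdot\Sigma\fr\,dy+\sL(f\Sigma\fr)+\frac14\avg f\sum_jJ_{ij}\ev{(\tilde q_j-\tilde q_i)^2}+o(1).
\]
We insert $\tilde q=Q+u$ and use $(1-J)Q=Ju+o(1)$, which follows from \eqref{frames}. The last average becomes $\frac12\avg f\ev{u_i^2}$, plus the third and fourth terms on the right of \eqref{energy}, plus $o(1)$. The fourth term has the stated sign because the matrix $J$ is positive semidefinite and commutes with $\sqrt f$ up to $O(1/n)$.

For the anharmonic potential we use \eqref{frames} and Lemma \ref{expand}, with $\alpha=e^{-\ii ku}$, $\gamma=e^{\ii ku}$ and $c=fe^{\ii k\fr\cdot z}$. Up to $\mathrm{Err}$, it contributes
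\[
\frac\lambda2\iint f\jmath\,\chi^2d\mu\,dy+\dev{fW}+\sL\Big(f\frac\lambda2\int(\nabla_r\jmath)\chi^2d\mu\Big).
\]
The three terms in $\sL$ cancel by \eqref{tau}, and \eqref{energy} follows.

For the stress, we apply \eqref{sbp} to the harmonic part. To the anharmonic part we apply Lemma \ref{expand} with $c=\ii k(\nabla v\cdot z)e^{\ii k\fr\cdot z}$, for which $\hat c=\dot\jmath$. This gives, up to $O(\cV+\cD)+o(1)$,
\[
\avg\nabla v\cdot\ev{\sigma_i}=\int\nabla v\cdot\tau\,dy+\dev{W_1}+\sL\Big(\Sigma\nabla v+\frac\lambda2\int\partial_t(\nabla_r\jmath)\,\chi^2d\mu\Big).
\]
By \eqref{tau}, the argument of $\sL$ is $\dot\tau-Z$.
\end{proof}

\subsection{Evolution of $r$ and $p$}

\begin{proof}[Proof of Theorem \ref{main}: \eqref{limr} and \eqref{limp}]
We show that $\cK+\cD\to0$.

\emph{Step 1: Relative energy.} Define
\[
\cE(t)=\frac{\ev H}{N}-\avg\Big(v\ev{p_i}-\frac12m_iv^2\Big)-\sL(\tau)-\int\cU\,dy .
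\]
By \eqref{sbp}, $\cE=\avg\ev{\Gamma_i}-\int\cU\,dy+o(1)$. We use \eqref{energy} with $f=1$, together with Proposition \ref{key}. For $\lambda_0$ small, this gives
\begin{equation}\label{coercive}
\tfrac18(\cK+\cD)-o(1)\le\cE\le C_0(\cK+\cD)+o(1).
\end{equation}
For the upper bound we used $\avg\ev{u_i(Ju)_i}\le\|[u]\|^2+o(1)$ and $\Tr u\rho=0$. In particular, $\cE(0)\to0$ by Proposition \ref{init}.

The Heisenberg equations give
\begin{align*}
-\avg v\,\frac{d}{dt}\ev{p_i}&=\frac n2\avg\sum_jJ_{ij}\big(v(y_j)-v(y_i)\big)\ev{V'(q_j-q_i)}\\
&=\avg\nabla v\cdot\ev{\sigma_i}+o(1).
\end{align*}
Since $\dv\tau=\bar m\dot v$ and $\ev{p_i}-m_iv=m_i\frac{d}{dt}\ev{\xi_i}$, it follows that
\[
\frac{d\cE}{dt}=\cR+\avg\dot v\,(\bar m-m_i)\frac{d}{dt}\ev{\xi_i}+o(1).
\]
We integrate the second term by parts in time. Up to $O(1/n)$, the family $\xi$ equals $Q/n$, which is bounded and constant on boxes. By \eqref{LLN}, the result is $o(1)$. Hence
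\begin{equation}\label{balance}
\cE(t)=\int_0^t\cR\,ds+o(1).
\end{equation}

\emph{Step 2: The adiabatic generator.} Let $g$ be a real odd function such that $\int(1+|s|)|g(s)|ds<\infty$ and $\int g(s)e^{\ii sE}ds=\ii/E$ for $|E|\ge\omega_-/2$. It is obtained by cutting off $\ii/E$ smoothly near zero. For each $(m,y,t)$, put
\[
G=\int g(s)\,e^{\ii sh}\,\dot We^{-\ii sh}ds,\qquad D=\sum_aP_a\dot WP_a .
\]
The operators $G$, $\dot G$ and $D$ are self-adjoint and uniformly bounded. The weights $w_a$ do not depend on $t$, so comparing matrix elements gives
\begin{equation}\label{Kato}
\ii[h,G]=D-\dot W,\qquad \dot\rho=\ii[G,\rho].
\end{equation}
By the first identity, $G$ is bounded on the domain of $h$, and by interpolation on that of $h^{1/2}$. Thus $G_i=G(u_i,\pi_i)$ preserves the form domain of $H$, and $[u,G]h^{-1/2}$ and $[p,G]h^{-1/2}$ are bounded.

The explicit time derivatives of $\pi_i$ and $u_i$ are the numbers $-m_i^*\dot v$ and $n\sum_ja_{bj}(v(y_j)-v(y_i))$, and both are $O(1)$. Therefore
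\[
\frac{d}{dt}\avg\ev{G_i}=n\avg\ev{\ii[H,G_i]}+O(1),
\]
and since $G$ is bounded,
\begin{equation}\label{virial}
\int_0^t\avg\ev{\ii[H,G_i]}\,ds=O(1/n).
\end{equation}

\emph{Step 3: The commutator.} Let $i\in b$. The operator $G_i$ commutes with $q_j$ for $j\ne i$, and with $p_j$ for $j\in b\setminus\{i\}$. For $j\notin b$, we have $[p_j,G_i]=-a_{bj}[\pi_i,G_i]$. Also, $\sum_jJ_{ij}(q_i-q_j)=u_i+o(1)$. So the kinetic energy and the harmonic potential contribute
\[
\avg\ev{\ii[h-W,G]_i}-\avg\operatorname{Re}\ev{Y_iA_i}+o(1)
\]
to $\avg\ev{\ii[H,G_i]}$, where $A=\ii[p,G]$ and
\[
Y_i=\sum_ja_{bj}\frac{p_j}{m_j}-v(y_i)=\big(J[\pi/m^*]\big)_i+o(1).
\]
The family $Y$ is constant on boxes, so we may replace $A$ by $[A]$. By parity, $\Tr p\rho=0$ and $\Tr A\rho=\Tr p\dot\rho=0$. Proposition \ref{key} then gives
\[
|\avg\ev{Y_iA_i}|\le\|Y\|\,\|[A]\|\le C\cK+o(1).
\]

By \eqref{frames}, the anharmonic potential contributes
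\[
\lambda\int\avg\sum_jJ_{ij}e^{\ii k\fr\cdot z_{ij}}\big\langle\alpha_i\,e^{\ii k(Q_j-Q_i)}e^{\ii ku_j}\big\rangle\,d\mu+o(1),\qquad \alpha=\ii[e^{-\ii ku},G].
\]
Here $\bar\alpha=\dot\chi$, by \eqref{Kato}. By Lemma \ref{expand} and \eqref{LLN}, this contribution equals
\[
\avg\ev{\ii[W,G]_i}+\dev{W_2}+\sL(Z)+O(\cV+\cD)+o(1),\qquad W_2=\lambda\int\jmath\,\dot\chi\,e^{\ii ku}d\mu .
\]
Now $\dot W=W_1+W_2$. Moreover, $\Tr(D-\dot W)\rho=0$, so that $\avg\ev{\ii[h,G]_i}=\dev D-\dev{\dot W}$. We add the contributions and bound $\dev D$ and $\cV$ by Proposition \ref{key}. Comparing with \eqref{stress}, we find
\begin{equation}\label{closure}
\big|\avg\ev{\ii[H,G_i]}+\cR\big|\le C(\cK+\cD)+o(1).
\end{equation}

\emph{Step 4: Summing up.} By \eqref{coercive}, \eqref{balance}, \eqref{virial} and \eqref{closure},
\[
\cE(t)\le C\int_0^t\cE\,ds+o(1).
\]
Gronwall's lemma shows that $\cE$, $\cK$, $\cD$ and $\cV$ tend to zero, uniformly on $[0,T]$. By Proposition \ref{key}, so do $\|[u]\|$ and $\|[\pi]\|$. Since $\sum_jJ_{ij}z_{ij}=0$,
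\[
r_i-\fr(y_i,t)=\tfrac12\Sigma^{-1}\sum_jJ_{ij}z_{ij}\big(Q_j-Q_i+[u]_j\big)+o(1),
\]
which gives \eqref{limr}. By \eqref{LLN}, $\|[p]-\bar mv\|\to0$, which gives \eqref{limp}.
\end{proof}

\subsection{Evolution of $e$}

\begin{proof}[Proof of Theorem \ref{main}: \eqref{lime}]
By the energy bound, we may assume that $f$ is smooth. Proposition \ref{key} and the previous proof show that every term on the right of \eqref{energy}, except the first, tends to zero. Thus $\avg f\ev{\Gamma_i}\to\int f\,\cU\,dy$. The claim follows from the definition of $\Gamma_i$, together with \eqref{limr}, \eqref{limp} and \eqref{LLN}.
\end{proof}

\section{Locally Gibbs state}\label{s5}

\begin{proof}[Proof of Proposition \ref{init}]
All quantities are taken at $t=0$. Up to an additive constant, $S(\varrho|\varrho_n^G)/N$ equals
\[
F(\varrho)=\avg\ev{\beta\Gamma_i+\xi_i^2}_\varrho-S(\varrho)/N .
\]
As a trial state, take the product of the states $\rho^0_{m_i}(y_i)$, shifted by $n\varphi_0(y_i)$ in position and by $m_iv_0(y_i)$ in momentum. Its free energy is computed by independence and \eqref{LLN}. Since $S(\varrho_n|\varrho_n^G)=o(N)$, we get
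\begin{equation}\label{trial}
F(\varrho_n)\le\int\beta\,\cU\,dy-\avg S(\rho_i)+o(1).
\end{equation}

\emph{Step 1: Entropy.} Let $\Lambda=1+|\ev H|/N+\|\xi\|^2$. We claim that
\begin{equation}\label{subadd}
S(\varrho_n)\le\sum_bS(\varrho_b)+o(N)\,\Lambda .
\end{equation}
The Hilbert space is the tensor product of one collective factor and of one internal factor for each box. The collective factor carries the mean positions $X_b$ and the total momenta of the boxes. The state $\varrho_b$ lives on the internal factor of $b$ and on one further pair, namely $([u]_b,\sum_{i\in b}\pi_i)$. By subadditivity and the Araki--Lieb inequality, $S(\varrho_n)-\sum_bS(\varrho_b)$ is at most the entropy of the collective factor plus the entropies of these pairs.

The entropy of a state on $L^2(\bR^s)$ is at most the sum of the differential entropies of its position and momentum distributions \cite{FL}. For the collective positions, we use as coordinates one of the $X_b$ and the increments of $X_b$ along a path of adjacent boxes visiting each box once. This change of variables has Jacobian one. The first coordinate has second moment at most $CNn^2\Lambda$. There remain $O(N/B)$ real variables in all, whose second moments are at most $CB^2\Lambda$ on average. By the Gaussian bound on differential entropy and by concavity, the total is at most $C(N/B)\log(CB\Lambda)+C\log(N\Lambda)$. This proves \eqref{subadd}.

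For every $\epsilon>0$ we have $S(\varrho_b)\le\sum_{i\in b}(\epsilon\ev{h_i}+C_\epsilon)$. Also $\avg\ev{h_i}\le C\Lambda$ and $\avg\ev{\beta\Gamma_i+\xi_i^2}\ge\Lambda/C-C$. Hence \eqref{trial} and \eqref{subadd} imply $\Lambda\le C$. In particular, \eqref{apriori} holds and Section \ref{s41} applies.

\emph{Step 2: Stability.} Since $\rho_i$ is proportional to $e^{-\beta h_i}$,
\[
\mathcal S=\dev{\beta h}+\avg S(\rho_i)-\frac1N\sum_bS(\varrho_b).
\]
Combining \eqref{trial}, \eqref{subadd} and \eqref{energy} with $f=\beta$, we obtain
\begin{equation}\label{stab}
\mathcal S+\tfrac14\beta_-\cD\le C_0|\lambda|(\cV+\cD)+o(1).
\end{equation}
Let $A$ be a self-adjoint one-body family of operator norm at most one, and let $X=[A-\Tr A\rho]$. The operators $A_i$ of a box $b$ commute, and they are independent in the state $\bigotimes_{i\in b}\rho_i$. By Hoeffding's inequality, $e^{|b|X^2/4}$ has bounded expectation in this state. Measuring the $A_i$ does not increase the relative entropy, so the entropy inequality gives $\cV\le4\mathcal S+O(1/B)$. For $\lambda_0$ small, \eqref{stab} then yields $\mathcal S\to0$ and $\cD\to0$.

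Finally, the entropy inequality applied to $\pm\epsilon\sum_{i\in b}h_i$ gives $|\cK|\le\mathcal S/\epsilon+C\epsilon$ for small $\epsilon$. Hence $\cK\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonth}]
Let $\rho$ have the same mean entropy as $\rho^0=\rho(\fr_0(y),y)$, and let $\chi^0$ correspond to $\rho^0$. Then
\[
\mathsf E(\fr_0,\rho)-\mathsf E(\fr_0,\rho^0)=\frac1\beta\int S(\rho_m|\rho_m^0)\,d\sP+\frac\lambda2\int\jmath\,(\chi-\chi^0)^2d\mu .
\]
For small $\lambda$ this is nonnegative, by Pinsker's inequality. The equality at $\fr_0(y)$ follows.

Suppose now that $\cU(r,y)=\cU_{\rm th}(r,y)$. Then $\rho(r,y)$ minimizes $\mathsf E(r,\cdot)$ at fixed mean entropy. We vary finitely many of its weights, keeping the eigenprojections fixed. This gives a Lagrange multiplier $\Theta$ such that, for $\sP$-almost every $m$ and every $a$,
\[
E_a-E_0=\Theta\log(w_0/w_a)=\Theta\beta\,(E^0_a-E^0_0),
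\]
where $E_a$ and $E_a^0$ are the levels at the strains $r$ and $\fr_0(y)$. Since $E_a-E_a^0$ is bounded, letting $a\to\infty$ gives $\Theta\beta=1$. Thus $E_1-E_0=E_1^0-E_0^0$.

On the other hand, $W=\lambda\,\jmath(1,r)\chi(1)\cos u$ and $\chi(1)=\chi_*+O(\lambda)$. Here $\chi_*$ is an average of centered Gaussian characteristic functions, so it is positive, and it does not depend on $r$. With $\omega=m^{-1/2}$, first order perturbation theory gives
\[
E_1-E_0=\omega-\lambda\,\jmath(1,r)\,\chi_*\,\frac\omega2\,e^{-\omega/4}+O(\lambda^2),
\]
uniformly in $m$. The same formula holds at $\fr_0(y)$. For small $\lambda\neq0$, this contradicts $\jmath(1,r)\ne\jmath(1,\fr_0(y))$.
\end{proof}

\end{document}
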